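# A short proof of DiPasquale's freeness criterion for graphic multiarrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** DiPasquale proved that a graphic multiarrangement is free if and only if a certain cochain complex has no cohomology in positive degrees. We prove this in about a page, using only textbook commutative algebra. Giving non-edges multiplicity zero removes the case analysis from the support estimate, and a chain of equivalences replaces the hyperhomology spectral sequences. We also give self-contained proofs of his bound on projective dimension and of his classification of the graphs with a free constant multiplicity.

## 1. Statements and earlier work

Let $\mathbb K$ be a field, $V=\{1,\dots,n\}$ and $S=\mathbb K[x_1,\dots,x_n]$. Let $G$ be a simple graph on $V$ with a positive integer $m_{uv}$ on each edge $uv$. The module of multiderivations of the graphic multiarrangement $(\mathcal A_G,\mathbf m)$ is
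$$
D=\{\theta\in S^V:\ (x_u-x_v)^{m_{uv}}\text{ divides }\theta_u-\theta_v\text{ for every edge }uv\}.
$$

**Set $m_{uv}=0$ when $uv$ is not an edge.** For every nonempty $\sigma\subseteq V$ and every $i\ge0$, put
$$
J(\sigma)=\big\langle (x_u-x_v)^{m_{uv}}:\ u,v\in\sigma,\ u<v\big\rangle,
\qquad
C^i=\bigoplus_{|\sigma|=i+1}S/J(\sigma).
$$
The simplicial coboundary
$$
(\delta c)(v_0,\dots,v_{i+1})=\sum_j(-1)^j\,c(v_0,\dots,\widehat{v_j},\dots,v_{i+1}),\qquad v_0<\dots<v_{i+1},
$$
makes $C$ a complex of graded modules. Write $H^i=H^i(C)$, so that $H^0=D$.

If $\sigma$ is not a clique, then $J(\sigma)=S$ and its summand is zero. Thus $C$ is exactly the complex $\mathcal R/\mathcal J[G]$ of [D1]. The main theorem of that paper is the following.

**Theorem 1** ([D1, Corollary 5.6]). *The module $D$ is free if and only if $H^i=0$ for all $i>0$.*

We also prove the other two results announced in the introduction of [D1]. We write $\operatorname{pd}$ for projective dimension, with $\operatorname{pd}0=-\infty$.

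**Theorem 2** ([D1, Corollary 5.7]). *Suppose that $H^i\neq0$ for some $i>0$. Then*
$$
\operatorname{pd}D\le\max_{i>0}\,(\operatorname{pd}H^i-i-1),
$$
*with equality if there is only one such $i$.*

If there is no such $i$, Theorem 1 gives $\operatorname{pd}D=0$.

**Theorem 3** ([D1, Theorem 6.8]). *Suppose that $\operatorname{char}\mathbb K=0$ and that every edge has the same multiplicity $m\ge2$. The following are equivalent.*

1. *$D$ is free.*
2. *The maximal cliques of $G$ can be ordered $F_1,\dots,F_s$ so that each meets the union of its predecessors in at most one vertex.*
3. *The blocks of $G$ are its maximal complete subgraphs.*
4. *The essentialization of $\mathcal A_G$ is the product of the essential braid arrangements of the maximal cliques.*

An ordering as in (2) is automatically a leaf ordering, so (2) agrees with the condition in [D1]. Characteristic zero is assumed in [D1] for all three theorems. We need it only for Theorem 3.

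### Earlier proofs

The proof of Theorem 1 in [D1] has two parts. First, a case analysis of the rank, dimension and topology of localized clique complexes shows that $H^i$ is supported in codimension at least $i+2$. Second, it invokes a theorem of Schenck and Schenck–Stiller [Sch, SS], obtained from the spectral sequences of a Cartan–Eilenberg resolution. The same spectral sequences give Theorem 2.

DiPasquale later extended both theorems to arbitrary multiarrangements [D2], again using [Sch, SS]. As he notes there, the forward implication for multiplicity one follows from work of Brandt and Terao [BT]. Stoltz [St] recently expressed the projective dimension of a spline module in terms of the cokernel of $C^0\to C^1$. That formula does not address the vanishing of the $H^i$.

The proof of Theorem 3 in [D1] uses Theorem 2 and three outside results:

- the Herzog–Hibi–Zheng description of chordal graphs [HHZ];
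- Abe's classification of free multiplicities on the deleted $A_3$ arrangement [A];
- Terao's theorem on Coxeter multiarrangements [T].

Abe's classification was rederived from Theorem 1 in [DFMS]. For braid arrangements, Terao's theorem was made explicit by integral bases due to Bandlow–Musiker, Feigin and Suyama–Yoshinaga (see [BM, SY]). Such bases are verified with the primitive derivation in [SY], and with leading monomials of determinants in [FWY].

### What is new

The contribution is a simpler proof, which assumes none of the results just cited.

- **The support estimate needs no analysis of graphs.** With multiplicity zero on non-edges, the underlying simplicial complex is always a full simplex. The localization step and the complete-graph case of [D1, Lemma 5.4 and Theorem 5.5] then suffice for every graph.
- **No spectral sequence is used.** Theorems 1 and 2 follow by dimension shifting. This method is classical. It is the pattern of the Atiyah–Bredon argument in equivariant cohomology [Br, FP], treated algebraically in [AFP], and its first step is the shift used in [St].
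- **Theorem 3 needs none of [HHZ, A, T].** Necessity follows from linear algebra in degrees $0$ and $m$. For sufficiency we use the known integrals and prove their independence by counting the roots of one polynomial, for even and odd $m$ at once.

## 2. Proof of Theorem 1

All modules are finitely generated. We use Hilbert's syzygy theorem, the freeness of graded projective $S$-modules, and the following three standard facts (see [E]). In (a) and (b), $0\to M'\to M\to M''\to0$ is exact and $k\ge0$.

**(a)** If $\operatorname{pd}M\le k$, then $\operatorname{pd}M'\le k\iff\operatorname{pd}M''\le k+1$.

**(b)** If $\operatorname{pd}M''\le k$, then $\operatorname{pd}M'\le k\iff\operatorname{pd}M\le k$.

**(c)** If $0\ne N\subseteq M$, then $N_P\neq0$ for some prime $P$ of height at most $\operatorname{pd}M$.

Facts (a) and (b) follow from the long exact sequence of $\operatorname{Ext}$. For (c), take an associated prime $P$ of $N$. Then $M_P$ has depth zero, so the Auslander–Buchsbaum formula gives $\operatorname{ht}P=\operatorname{pd}M_P\le\operatorname{pd}M$.

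For $W\subseteq V$, let $C(W)$ be the complex of $S$-modules defined like $C$, using only the subsets $\sigma\subseteq W$.

**Lemma 4.** *If $i\ge1$ and $P$ is a prime of height at most $i+1$, then $(H^i)_P=0$.*

*Proof.* Partition $V$ into classes $W$ by the equivalence relation $x_u-x_v\in P$. If $\sigma$ meets two classes, then $J(\sigma)\not\subseteq P$, so its summand vanishes at $P$. Hence, for any prime $P$,
$$
C_P=\bigoplus_W C(W)_P. \tag{2.1}
$$
Each class $W$ gives $|W|-1$ independent linear forms in $P$, so $|W|\le i+2$. We show that this forces $H^i(C(W))=0$.

Lift an $i$-cocycle of $C(W)$ to an $S$-valued cochain $c$ on the full simplex $W$. If $|W|<i+2$, then $\delta c=0$. If $|W|=i+2$, then $\delta c$ has a single value, which lies in
$$
J(W)=\sum_{w\in W}J(W\setminus w).
$$
This equality holds because $|W|\ge3$, so every pair in $W$ omits some vertex. We can therefore arrange that $\delta c=0$ by changing each $c(W\setminus w)$ by an element of $J(W\setminus w)$. A simplex is acyclic, so $c$ is a coboundary. Hence the original cocycle is a coboundary too. ∎

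*Proof of Theorem 1.* For $\sigma=\{v_0,\dots,v_i\}$, the generators of $J(\sigma)$ lie in the polynomial ring on the $i$ variables $x_{v_j}-x_{v_0}$, and $S$ is free over that ring. Hilbert's syzygy theorem therefore gives
$$
\operatorname{pd}C^i\le i. \tag{2.2}
$$
For $i\ge1$ put $B^i=\delta(C^{i-1})$. We have exact sequences
$$
0\to D\to C^0\to B^1\to0,\qquad 0\to H^i\to C^i/B^i\to B^{i+1}\to0. \tag{2.3}
$$
By (a), $D$ is free if and only if $\operatorname{pd}B^1\le1$. For every $i\ge1$,
$$
\operatorname{pd}B^i\le i
\iff \operatorname{pd}(C^i/B^i)\le i+1
\iff \big(H^i=0\ \text{ and }\ \operatorname{pd}B^{i+1}\le i+1\big).
$$
The first equivalence follows from (a) and (2.2). For the second, $\operatorname{pd}(C^i/B^i)\le i+1$ forces $H^i=0$ by (c) and Lemma 4, and $H^i=0$ gives $C^i/B^i\cong B^{i+1}$.

Apply these equivalences for $i=1,\dots,n-1$ in turn. Since $B^i=C^i=0$ for $i\ge n$, the theorem follows. ∎

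## 3. Proof of Theorem 2

Fix an integer $d\ge0$, and let $T_i$ be the statement $\operatorname{pd}B^i\le d+i$. Then $T_n$ is true. By (a) and (2.2), $T_1$ is equivalent to $\operatorname{pd}D\le d$, and $T_i$ is equivalent to $\operatorname{pd}(C^i/B^i)\le d+i+1$. So (2.3) and (b) give:

- if $H^i=0$, then $T_i\iff T_{i+1}$;
- if $T_{i+1}$ holds, then $T_i\iff\operatorname{pd}H^i\le d+i+1$.

By (c) and Lemma 4, every nonzero $H^i$ with $i>0$ has $\operatorname{pd}H^i\ge i+2$. We may thus take $d=\max_{i>0}(\operatorname{pd}H^i-i-1)$, which is positive. Descending induction gives $T_1$, which is the asserted bound.

Now suppose that $H^r$ is the only nonzero cohomology in positive degree. For every $d\ge0$ the statement $T_{r+1}$ holds, so
$$
\operatorname{pd}D\le d\iff T_1\iff T_r\iff\operatorname{pd}H^r-r-1\le d.
$$
This proves equality. ∎

**Remark.** The dimension shifting applies to any bounded complex $C^0\to C^1\to\cdots$ of $S$-modules satisfying (2.2) and the conclusion of Lemma 4, with "projective" in place of "free". In particular, it reproves the Schenck–Stiller criterion quoted as [D1, Theorem 3.2]. Assuming (2.2) alone, it gives
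$$
\operatorname{pd}H^0\le\max\big\{0,\ \max_{i>0}(\operatorname{pd}H^i-i-1)\big\}.
$$

## 4. Proof of Theorem 3

Now $\operatorname{char}\mathbb K=0$ and every edge has multiplicity $m\ge2$. We add a fifth condition:

5. *The vertex set of every cycle of $G$ is a clique.*

We prove (1)⇒(5) and (2)⇒(1), and then check that (2)–(5) are equivalent.

### 4.1. Necessity: (1) implies (5)

Suppose that $D$ is free. We first show that
$$
H^1(C(W))=0\quad\text{for every nonempty }W\subseteq V. \tag{4.1}
$$
Let $P=\langle x_u-x_v:u,v\in W\rangle$. By Theorem 1 and (2.1), some $f\notin P$ annihilates $H^1(C(W))$. Choose a zero $a\in\mathbb K^n$ of $P$ with $f(a)\ne0$. The translation $x\mapsto x+a$ fixes every $x_u-x_v$ with $u,v\in W$, so $f(x+a)$ also annihilates $H^1(C(W))$. The annihilator is a homogeneous ideal, so it contains the constant term $f(a)$. This proves (4.1).

Suppose that (5) fails, and take a shortest cycle whose vertex set is not a clique. Its length $\ell$ is at least $4$.

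*If the cycle has no chord,* let $W$ be its vertex set. The degree-zero part of $C(W)$ is $\mathbb K^\ell\to\mathbb K^\ell\to0$. The first map kills $(1,\dots,1)$, so it is not onto. This contradicts (4.1).

*If the cycle has a chord,* the chord splits it into two shorter cycles, whose vertex sets are cliques. Two nonadjacent vertices of the cycle must lie on opposite sides of the chord. After relabelling, let these vertices be $1$ and $4$, and let the chord be $23$. Then $14$ is the only non-edge in $W=\{1,2,3,4\}$.

Put $q_{uv}=(x_u-x_v)^m$ for $u<v$. These polynomials are linearly independent over $\mathbb K$, because $m\geq 2$ and the monomial $x_u^{m-1}x_v$ occurs only in $q_{uv}$, with coefficient $-m\neq0$.

Let $c$ take the value $q_{23}$ on the edge $12$, and $0$ on the other edges in $W$. The only triangle in $W$ containing $12$ is $123$, and $q_{23}\in J(123)$. So $c$ is a cocycle of $C(W)$. By (4.1), $c=\delta\theta$, and we may take $\theta$ homogeneous of degree $m$. Thus on each edge $uv$ with $u<v$,
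$$
\theta_v-\theta_u=c(u,v)+\lambda_{uv}q_{uv}\quad\text{for some }\lambda_{uv}\in\mathbb K.
$$
Summing around the triangles $123$ and $234$ gives
$$
\lambda_{12}q_{12}+(1+\lambda_{23})q_{23}-\lambda_{13}q_{13}=0,
\qquad
\lambda_{23}q_{23}+\lambda_{34}q_{34}-\lambda_{24}q_{24}=0.
$$
Hence $\lambda_{23}=-1$ and $\lambda_{23}=0$, a contradiction.

### 4.2. Sufficiency: (2) implies (1)

For a subgraph $G'$ of $G$, let $D(G')\subseteq S^{V(G')}$ be the module defined by the divisibility conditions along the edges of $G'$.

**Lemma 5** (Terao's theorem in type $A$). *If $G'$ is complete, then $D(G')$ is free.*

*Proof.* Let the vertices be $1,\dots,r$. The case $r=1$ is trivial, so assume $r\ge2$. Put $g=\prod_{u=1}^r(t-x_u)$. Following [BM, SY], set $\Phi_0=1$ and, for $1\le j\le r-1$,
$$
\Phi_j=\int_0^t f_j\,dt\in S[t],\qquad
f_j=\begin{cases}t^{j-1}g^k&\text{if }m=2k+1,\\ g^k/(t-x_j)&\text{if }m=2k.\end{cases}
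$$
We show that the $r$ vectors $\theta^j=(\Phi_j(x_1),\dots,\Phi_j(x_r))$ form a basis.

*Membership.* Clearly $\theta^0\in D(G')$. For $j\ge1$ and $u\ne v$, the polynomial $f_j$ is divisible by $(t-x_u)^a(t-x_v)^b$ for some $a,b\ge 0$ with $a+b=m-1$. The substitution $t=x_u+\tau(x_v-x_u)$ shows that $(x_v-x_u)^m$ divides $\int_{x_u}^{x_v}f_j\,dt$. So $\theta^j\in D(G')$.

*Independence.* Work over the fraction field $L$ of $S$. Let $w=g^k$ if $m=2k+1$, and $w=g^{k-1}(t-x_r)$ if $m=2k$. Then $f_j=wp_j$, where $p_j$ is $t^{j-1}$ or $\prod_{u\ne j,r}(t-x_u)$, respectively. The $p_j$ have degree at most $r-2$ in $t$ and are linearly independent over $L$. (In the even case, evaluate at $x_1,\dots,x_{r-1}$.)

Suppose that $\sum a_j\theta^j=0$ with $a_j\in L$, and put $\Phi=\sum a_j\Phi_j$. Then $\Phi$ vanishes at every $x_u$, and $w$ divides $\Phi'$. So at each $x_u$, $\Phi$ vanishes to higher order than $w$ does. Hence $wg$ divides $\Phi$. But
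$$
\deg_t\Phi\le\deg_t w+r-1<\deg_t(wg).
$$
So $\Phi=0$, and all $a_j$ are zero.

*Generation.* This is the usual argument for the Saito–Ziegler criterion [Z]. Let $Q=\prod_{1\le u<v\le r}(x_u-x_v)^m$. Take any $r$ elements of $D(G')$ as the columns of a matrix. Subtracting row $u$ from row $v$ shows that $(x_u-x_v)^m$ divides its determinant. Hence $Q$ divides the determinant.

The vector $\theta^0$ has degree $0$. For $j\ge1$, $\theta^j$ is homogeneous of degree $rk+j$ if $m=2k+1$, and of degree $rk$ if $m=2k$. In both cases the degrees sum to $m\binom r2=\deg Q$. So $\det(\theta^0,\dots,\theta^{r-1})$ is a nonzero scalar multiple of $Q$. By Cramer's rule, the coordinates of any element of $D(G')$ with respect to the $\theta^j$ lie in $S$. ∎

Now assume (2). Let $G_j$ be the union of the complete graphs $G[F_1],\dots,G[F_j]$, so that $G_s=G$. If $F_j$ is disjoint from $G_{j-1}$, then $D(G_j)=D(G_{j-1})\oplus D(G[F_j])$. Otherwise they share exactly one vertex $v$, and there is an exact sequence
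$$
0\to D(G_j)\to D(G_{j-1})\oplus D(G[F_j])\xrightarrow{(\theta,\eta)\mapsto\theta_v-\eta_v}S\to0.
$$
The last map is onto because constant tuples satisfy all the divisibility conditions, so the sequence splits. By Lemma 5 and induction, $D=D(G_s)$ is projective. It is graded, hence free.

### 4.3. Equivalence of (2)–(5)

This is elementary. The facts about blocks can be found in [Di, Chapter 3].

Let $U_j$ be the span of the forms $x_u-x_v$ with $u,v$ in the maximal clique $F_j$. The essentialization of $\mathcal A_G$ lives in the dual space of $\sum_jU_j$, and each of its defining forms lies in some $U_j$. So (4) says exactly that this sum is direct.

**(5)⇒(3).** In a block with at least three vertices, any two vertices lie on a common cycle. Hence every block is complete. Every complete subgraph lies in a block, so (3) follows.

**(3)⇒(2).** The incidence graph of blocks and cut vertices is a forest. Root each component at a block, and list the blocks in order of distance from their roots. A block then meets its predecessors in at most its parent cut vertex.

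**(2)⇒(4).** A linear form in $U_j\cap\sum_{i<j}U_i$ involves at most one variable, and its coefficients sum to zero. So it is zero.

**(4)⇒(5).** The forms $x_u-x_v$ along an oriented cycle sum to zero, and no nonempty proper subfamily of them does. By directness, those lying in any given $U_j$ sum to zero. Hence all of them lie in one $U_j$, and the cycle lies in $F_j$.

This completes the proof of Theorem 3. ∎
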